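\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The complexity of surfaces realizing the four-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface in the four-ball can be presented by a movie, a sequence of link diagrams related by Reidemeister and Morse moves. We construct knots for which the length of every movie of every genus-minimizing surface is superpolynomial in the crossing number.
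\end{abstract}

\maketitle

\section{Introduction}

A {\it movie} of length $m$ is a sequence of $m+1$ oriented link diagrams, beginning with the empty diagram, in which each is obtained from its predecessor by a planar isotopy and one Reidemeister move, birth, death, or oriented saddle. A movie describes a smooth oriented surface in $B^4$ bounded by its last diagram, and up to isotopy every such surface arises in this way~\cite{cs}. The {\it complexity} $m(F)$ of a surface $F$ is the least length of a movie describing it. No restriction is placed on the last diagram. Surfaces bounded by knots will be smooth, connected, and oriented, and $c(K)$ and $g_4(K)$ denote the crossing number and the smooth four-genus of $K$.

Hass and Lagarias~\cite{hl} showed that a diagram of the unknot can be untangled in exponentially many Reidemeister moves. Lackenby reduced this to a polynomial~\cite{lack1}, and has recently found a polynomial bound for each link type~\cite{lack2}. In the other direction, Hass and Nowik~\cite{hn} gave a quadratic lower bound. We consider the corresponding question in dimension four: does every knot $K$ bound a surface of genus $g_4(K)$ whose complexity is polynomial in $c(K)$? No algorithm for computing $g_4$ is known, and the analogous problem for links is NP-hard~\cite{mrst}. A polynomial bound would place the problem of deciding whether $g_4(K)\le g$ in NP. It would also limit the depth needed in computer searches for surfaces, such as those of~\cite{dhjm,ghmr}. We show that there is no such bound. We know of no earlier superpolynomial lower bound for this problem.

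\begin{theorem}\label{thm:main}
There are knots $K_n$ with $c(K_n)=O(n^{20})$ and $g_4(K_n)=4n$ such that, for all large $n$, every surface $F\subset B^4$ of genus $4n$ bounded by $K_n$ satisfies
$$m(F)\ge 2^{n/6}.$$
\end{theorem}

Stated in terms of the crossing number alone, this reads as follows.

\begin{corollary}\label{cor:main}
There is an $\epsilon>0$ and there are infinitely many knots $K$ for which every genus-minimizing surface in $B^4$ has complexity at least $\exp(\epsilon\, c(K)^{1/20})$.
\end{corollary}

\begin{example}
The surface produced by Seifert's algorithm from a diagram with $c$ crossings has a movie of length $O(c)$: one birth for each Seifert circle, and a kink and a saddle for each crossing. Thus, the complexity in Theorem~\ref{thm:main} comes entirely from the requirement that the genus be small.
\end{example}

\begin{example}
Consider the following equations in integers $\alpha_j,\beta_j$, $1\le j\le 2n$:
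\begin{equation}\label{eq:fib}
\alpha_{j+1}=\beta_j,\qquad \beta_{j+1}=\alpha_j+\beta_j+\epsilon_j\qquad(1\le j<2n).
\end{equation}
Here $\epsilon_n=1$ and all other $\epsilon_j$ are $0$. One solution vanishes for $j\le n$ and then runs through the Fibonacci numbers, and every solution has an exponentially large entry. The knot $K_n$ records only the small numbers $\epsilon_j$. A surface of genus $4n$ is built from tubes that wind $\alpha_j$ and $\beta_j$ times around a meridian, and we will see that an arbitrary surface of that genus determines a solution.
\end{example}

The knots are obtained from a ribbon knot by tying knots with large signature into pairs of strands. The use of such satellites to constrain surfaces goes back to Casson--Gordon and Gilmer~\cite{cg,gilmer}, and in the $L^2$ setting to~\cite{cot,cha1,chl}. That concordance can distinguish between the curves along which the knots are tied was shown by Franklin~\cite{franklin}. We need a sharper statement, Lemma~\ref{lem:match}: two such curves can be forced to agree, up to sign and a deck transformation, in the Alexander module of any surface of small genus, using knots of only polynomial size. We prove it by averaging twisted signatures against Riesz products. The equations~\eqref{eq:fib} are realized by the layered ideal triangulations of the punctured torus~\cite{fh}. A three-dimensional precedent for exponential growth is the lower bound of Hass, Snoeyink, and Thurston~\cite{hst} on the number of triangles in a spanning disk.

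Section~\ref{sec:near} extends the theorem to surfaces whose genus is close to minimal. The genus of our examples grows with $n$, so the question remains open for slice disks. Nor does the theorem exclude short certificates of some other kind.

\section{Proof of Theorem~\ref{thm:main}}

We assume that $n\ge2$. Let $\Lambda=\Q[t^{\pm1}]$ and $\delta=t^2-3t+1$. We identify the field $\F=\Lambda/(\delta)$ with $\Q(\varphi)$, where $\varphi=(1+\sqrt5)/2$ and $t=\varphi^2$. Notice that $1-t=-\varphi$. A tilde denotes an infinite cyclic cover.

\subsection{Pairs of pants and rectangles in a three-ball}\label{sec:ball}
Let $v_1=(1,0)$, $v_2=(0,1)$, and $v_{j+2}=v_j+v_{j+1}$. Let $T=\R^2/\Z^2$, let $D\subset T$ be a very small disk about the origin, and let $e_j$ be the part of the image of the segment $[0,v_j]$ lying outside $D$. The triangle with vertices $0$, $v_j$, $v_{j+2}$ has area $1/2$, so away from its vertices it maps injectively to $T$. For $1\le j\le2n$, the part of its image outside $D$ is a hexagon $\Delta_j$ with three disjoint sides on $\partial D$. We call these the {\it corners} $a_j,b_j,c_j$, in the order of the vertices. The other sides are $e_j$, from $a_j$ to $b_j$; $e_{j+1}$, from $b_j$ to $c_j$; and $e_{j+2}$, from $a_j$ to $c_j$.

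Embed $T\times[0,2n+1]$ in $S^3$. The closure of the complement of $D\times[0,2n+1]$ is a three-ball $B$. A thin regular neighborhood of $\Delta_j\times\{j\}$ in $B$ meets $\partial B$ in three disks. From now on it is these disks that we call the corners $a_j,b_j,c_j$. The frontier of the neighborhood is a pair of pants $P_j$, which we give the boundary orientation. There are $N=6n$ corners in all.

We next describe a family of disjoint rectangles. For $1\le j<2n$, the parts of $e_{j+1}\times[j,j+1]$ and $e_{j+2}\times[j,j+1]$ outside the neighborhoods will be called {\it walls}. On each $P_j$, choose disjoint arcs from $a_j$ to $b_j$ and from $b_j$ to $c_j$ that miss the walls. Take a thin strip in $P_j$ about each arc and push it slightly to the outside of $P_j$, fixing its long sides and keeping its ends in $\partial B$. The resulting rectangles will be called {\it arches}.

This gives $\ell=8n-2$ rectangles $Q_1,\ldots,Q_\ell$. Each has two sides on $\bigcup P_j$ and two sides in $\partial B$. The latter are its initial and terminal {\it rungs}, and we orient them in parallel. The table lists the corners that the rungs join, and assigns an integer weight to each rung.
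$$
\begin{array}{l|cc|cc}
 &\text{initial rung}&\text{weight}&\text{terminal rung}&\text{weight}\\ \hline
\text{arch}&a_j\to a_j&1&b_j\to b_j&1\\
\text{arch}&b_j\to b_j&1&c_j\to c_j&1\\
\text{wall}&b_j\to a_{j+1}&0&c_j\to b_{j+1}&0\\
\text{wall}&a_j\to b_{j+1}&0&c_j\to c_{j+1}&\epsilon_j
\end{array}
$$
Let $X\subset B$ be the union of the $P_j$ and the $Q_i$. Define $\theta\colon X\cap\partial B\to\R/\Z$ to be zero on each $\partial P_j$ and linear on each rung, with degree equal to the weight.

\begin{lemma}\label{lem:theta}
The map $\theta$ extends over $X$.
\end{lemma}

\begin{proof}
Choose an integer solution of~\eqref{eq:fib}. On $P_j$, let $\theta$ be the reduction of a real function that takes the values $0$, $\alpha_j$, and $\alpha_j+\beta_j$ on $\partial a_j$, $\partial b_j$, and $\partial c_j$. The degree of $\theta$ on the boundary of an arch is then zero. The two equations in~\eqref{eq:fib} say that it is zero on the boundaries of the walls.
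\end{proof}

We extend $\theta$ to a smooth map on a regular neighborhood of $X$.

\subsection{Choosing the companion knots}\label{sec:comp}
For a knot $J$ and $\xi\in\R/\Z$, let $\sigma_J(\xi)$ be the Levine--Tristram signature of $J$ at $e^{2\pi i\xi}$, with $\sigma_J(0)=0$. Estimates for $\sigma_J$ are understood to hold away from finitely many nonzero values of $\xi$.

\begin{lemma}\label{lem:cos}
For positive integers $p$ and $\kappa$, there is a knot $J(p)$ with $O(p^2\kappa^3)$ crossings such that
$$\sigma_{J(p)}(\xi)=\frac{8\kappa^2}{\pi^2}\,(1-\cos2\pi p\xi)+O(\kappa).$$
The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $\|\xi\|$ denote the distance from $\xi$ to $0$. The left-handed $(2,2w+1)$--torus knot has signature function $4w\|\xi\|+O(1)$. Its $(s,1)$--cable has $O(s^2w)$ crossings and, by~\cite{lith}, signature function $4w\|s\xi\|+O(1)$. Applying M\"obius inversion to the absolutely convergent series
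$\|\xi\|=\frac{2}{\pi^2}\sum_{r\text{ odd}}r^{-2}(1-\cos2\pi r\xi)$ gives
$$1-\cos2\pi\xi=\frac{\pi^2}{2}\sum_{r\text{ odd}}\frac{\mu(r)}{r^2}\,\|r\xi\|.$$
For each odd squarefree $r\le\kappa$, take the cable with $s=pr$ and $w=\lfloor\kappa^2/r^2\rfloor$, mirrored if $\mu(r)=-1$. Let $J(p)$ be the connected sum of these knots. The bounded errors, the rounding, and the omitted tail each contribute $O(\kappa)$.
\end{proof}

Divide the first $\ell(\ell+1)$ primes into disjoint sets $\mathcal P_1,\ldots,\mathcal P_\ell$, each of size $\ell+1$. Let $J_i$ be the connected sum of the $J(p)$ for $p\in\mathcal P_i$, and abbreviate $\sigma_{J_i}$ to $\sigma_i$. We take $\kappa=C_0\ell^4$, where $C_0$ is a large absolute constant. The primes are $O(\ell^3)$, so $J_i$ has $O(\ell^{19})$ crossings. Also,
\begin{equation}\label{eq:sig}
\sigma_i(\xi)=\frac{8\kappa^2}{\pi^2}\sum_{p\in\mathcal P_i}(1-\cos2\pi p\xi)+O(\ell\kappa).
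\end{equation}
In particular, $\sigma_i$ is not identically zero, so $J_i$ has nontrivial Alexander polynomial. We also have $|\sigma_i|=O(\ell^9)$. Let $J_0$ be the connected sum of $C_1\ell^{10}$ left-handed trefoils, where $C_1$ is a second large constant, chosen after $C_0$.

\subsection{Forming the knot $K_n$}\label{sec:knot}
Let $E$ be the figure-eight knot. Its group is generated by two meridians, $t$ and $y$, and its Alexander module is $\Z[t^{\pm1}]/(\delta)$, generated by the class of $yt^{-1}$. Let $R$ be the connected sum of $N$ copies of $E\,\#\,{-E}$, one for each corner $p$. The group of $R$ is generated by meridians $t$, $y_p$, $\bar y_p$. Its rational Alexander module $A$ is a vector space of dimension $2N$ over $\F$, with basis the classes $z_p$ and $\bar z_p$ of $y_pt^{-1}$ and $\bar y_pt^{-1}$.

The standard ribbon disks for the summands give a ribbon disk for $R$ with $O(n)$ bands. Let $W_0$ be its exterior. Then $H_1(\widetilde W_0;\Q)=A/M_0$, where $M_0$ is spanned by the $z_p-\bar z_p$. Let $\gamma_1,\gamma_2,\ldots$ be small circles around the ribbon bands. The manifold $W_0$ is built from its boundary by attaching two-handles along these circles, followed by handles of higher index; see~\cite{gordon}. Thus, the classes of the $\gamma_k$ span $M_0$.

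Let $V=\R/\Z\times D^2$ be an untwisted tubular neighborhood of the meridian $t$. Identify $B$ with $D^2\times[0,1]$ so that the corners and rungs lie in $D^2\times\{0\}$. They form a planar graph with $O(n)$ vertices and edges, so we may choose the identification to make the drawing of this graph have size $O(n^2)$. Place the corners in $\{0\}\times D^2\subset V$. Their boundaries form an unlink $U$, split from $R$.

Extend each rung slightly into the corners at its ends, lift it to $V$ as the graph of $\theta$, and thicken it slightly in the circle direction. The result is a disk that meets $U$ in two points of opposite sign. These disks are disjoint. Denote the boundaries of those belonging to the initial and terminal rungs of $Q_i$ by $\eta_i$ and $\eta_i'$.

We pass from the link $R\cup U$ to a knot by forming a band connected sum, as in~\cite{liv}. Join each $\partial p$ to $R$ by an oriented band that misses the interiors of the corners and the disks bounded by the $\gamma_k$, $\eta_i$, and $\eta_i'$. Choose its path so that the meridian of $\partial p$, based through a disk parallel to $\{0\}\times D^2$, is identified with $y_p$. The resulting knot $R'$ is isotopic to $R$, since each corner can be retracted along its band. The curve belonging to a rung $p\to q$ of weight $d$ represents $y_pt^dy_q^{-1}t^{-d}$, up to conjugacy and inversion. For a suitable lift and orientation, its class in $A$ is therefore
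\begin{equation}\label{eq:rung}
z_p-t^dz_q.
\end{equation}
Write $x_i$ and $x_i'$ for these classes of $\eta_i$ and $\eta_i'$. All of them are nonzero.

The knot $K=K_n$ is obtained from $R'$ by tying knots, with zero framing, into the pairs of strands that pass through the disks. We use $J_0$ at each $\gamma_k$, the knot $J_i$ at $\eta_i$, and the mirror image of $J_i$ at $\eta_i'$. Equivalently, a tubular neighborhood of each of these {\it infection curves} is replaced by the corresponding knot exterior, the meridian of the knot being identified with the longitude of the curve and vice versa. The infection curves are null-homologous in the complement of $R'$, so the integral and rational Alexander modules of $K$ are identified with those of $R'$.

Since the weights are $0$ or $1$, the knot $R'$ and the infection curves can be drawn with $O(n^4)$ crossings. The companions add $O(\ell^{20})$. Thus, $c(K)=O(n^{20})$.

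\subsection{Building a surface of genus $4n$}\label{sec:upper}
Cutting the $N$ connecting bands converts $K$ into a link $R''\cup L$. Here $L\subset V$, and $R''$ is obtained from $R$ by knotting its ribbon bands. Thus, $R''$ bounds a disk in $B^4$, which we take to be disjoint from the product $V\times[0,1]=\R/\Z\times B$ in a collar of the boundary.

The graph of $\theta$ over $\bigcup P_j$ consists of $2n$ disjoint pairs of pants in $\R/\Z\times B$, with boundary $U$. Extend each rectangle $Q_i$ slightly across the pairs of pants along its long sides, thicken it in $B$, lift it by $\theta$, and thicken it in the circle direction. This produces disjoint copies of $B^3\times[0,1]$. Each meets the lifted surface in the product of a trivial two-string tangle with $[0,1]$, and its two ends are neighborhoods in $S^3$ of the disks bounded by $\eta_i$ and $\eta_i'$.

In the $i$th of these products, replace the trivial tangle by the untwisted two-string parallel of $J_i$. The two ends of the product have opposite orientations, so on the boundary this ties $J_i$ at $\eta_i$ and its mirror image at $\eta_i'$. Hence $L$ bounds $2n$ disjoint pairs of pants in $V\times[0,1]$.

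Restoring the bands gives a connected surface bounded by $K$, with Euler characteristic $1-2n-N=1-8n$. Its genus is $4n$.

\subsection{The kernel on the Alexander module}\label{sec:kernel}
For the rest of the proof, $F\subset B^4$ is an arbitrary surface of genus $g\le4n$ bounded by $K$. Let $X_F$ be its exterior, and let
$$M=\ker\big(A\to H_1(\widetilde X_F;\Q)\big).$$
Since $H_1(X_F)=\Z$, the module $H_1(\widetilde X_F;\Q)$ is torsion, and $t-1$ acts on it invertibly.

Frame $F$ so that $H_1(F\times\mathrm{pt})\to H_1(X_F)$ is zero. Regard $F$ as a subsurface of the boundary of a handlebody of genus $g$, and attach the product of that handlebody with $S^1$ to $X_F$ along $F\times S^1$. The resulting manifold $W$ has $H_1(W)=\Z$ and $b_2(W)=2g$, and its boundary is the zero-surgery $Y_K$; compare~\cite{cha1}. The classes carried by a lift of $F\times\mathrm{pt}$ are fixed by $t$, so they already vanish in $H_1(\widetilde X_F;\Q)$. Hence $H_1(\widetilde W;\Q)=H_1(\widetilde X_F;\Q)$.

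\begin{lemma}\label{lem:kernel}
We have $\dim_\F M\le N+g$ and $M_0\subset M$.
\end{lemma}

\begin{proof}
The module $H_2(W,Y_K;\Lambda)$ has rank $2g$, and the boundary map sends it onto $M$. Let $M'$ be the image of its torsion submodule. Then $\dim_\F M/M'\le2g$. If $u\in H_2(W,Y_K;\Lambda)$ is torsion, the Blanchfield pairing of $\partial u$ with $x\in A$ equals, up to sign, the linking pairing of $u$ with the image of $x$ in $H_1(W;\Lambda)$. Thus, $M'$ is orthogonal to $M$. The Blanchfield pairing is nonsingular, so
$$\dim_\F M-2g\le\dim_\F M'\le2N-\dim_\F M.$$
This is the first statement.

For the second, let $\Gamma=(H_1(\widetilde W;\Z)/\text{torsion})\rtimes\Z$, a poly-torsion-free-abelian quotient of $\pi_1(W)$. We use three facts about the associated von Neumann $\rho$--invariants.
\begin{enumerate}
\item Since the representation extends over $W$, $|\rho^{(2)}(Y_K)|\le2b_2(W)$; see~\cite{cha1}.
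\item The representation induces one of $\pi_1(Y_{R'})$. The difference $\rho^{(2)}(Y_K)-\rho^{(2)}(Y_{R'})$ is the sum of the integrals $\int_0^1\sigma_J$, taken over those companions $J$ whose infection curves are nontrivial in $\Gamma$; see~\cite[Lemma 2.3]{chl}.
\item For every representation, $|\rho^{(2)}(Y_{R'})|$ is at most an absolute constant times $c(R')$; see~\cite{cha2}. Here $c(R')\le8N$.
\end{enumerate}
The $\eta_i$ and $\eta_i'$ contribute $O(\ell^{10})$ to the sum in (2), with a constant that does not depend on $C_1$. Each $\gamma_k$ that is nontrivial in $\Gamma$ contributes $\frac43C_1\ell^{10}$. For $C_1$ large, (1) and (3) therefore force every $\gamma_k$ to be trivial in $\Gamma$. Thus, $M_0\subset M$.
\end{proof}

\subsection{Bounding signatures in the infinite cyclic cover}\label{sec:sig}
Let $Y^\circ$ be the exterior of the infection curves in $Y_{R'}$. It lies in both $\partial W_0=Y_{R'}$ and $\partial W=Y_K$, so we can form
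$$Z=W\cup_{Y^\circ}-W_0.$$
The boundary of $Z$ is the disjoint union of the zero-surgeries on the companions, one for each infection curve. The Mayer--Vietoris sequence gives $b_2(Z)\le2g+b_1(Y^\circ)=O(\ell)$.

The infinite cyclic covers fit together to form a cover $\widetilde Z$ that is trivial over $\partial Z$. The maps from $H_1(\widetilde Y^\circ;\Q)$ to $H_1(\widetilde W;\Q)$ and to $H_1(\widetilde W_0;\Q)=A/M_0$ both factor through the surjection onto $A$. Since $M_0\subset M$, it follows that $H_1(\widetilde Z;\Q)=H_1(\widetilde W;\Q)$.

Let $G=H_1(\widetilde Z;\Z)/\text{torsion}$, so that $A/M\subset G\otimes\Q$. In this subsection and the next, $x_i$ and $x_i'$ denote the images of these classes in $G$. Give the compact group $\widehat G=\operatorname{Hom}(G,\R/\Z)$ its Haar probability measure.

\begin{lemma}\label{lem:sum}
There is a constant $C$, depending on $F$, such that for every $h\ge1$ and almost every $\chi\in\widehat G$,
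$$\Big|\sum_{j=0}^{2h-1}\sum_{i=1}^{\ell}\big(\sigma_i(\chi(t^jx_i))-\sigma_i(\chi(t^jx_i'))\big)\Big|\le4h\,b_2(Z)+C.$$
\end{lemma}

\begin{proof}
In this proof, $O(1)$ denotes a bound independent of $h$ and $\chi$. Classify the cover by a smooth map $Z\to S^1$ that is constant on $\partial Z$, and let $Y$ be a regular fiber disjoint from $\partial Z$. Cut $Z$ along $Y$, and let $Z_h\subset\widetilde Z$ be the union of $2h$ consecutive lifts of the result. Its boundary consists of two copies of $Y$ and $2h$ lifts of each component of $\partial Z$.

Triangulate $Z$ with $Y$ as a subcomplex. Suppose that the $k$th boundary matrix of $Z$ has rank $r_k$. Then $r_k$ of the $k$--simplices have lifts whose boundaries are independent over $\Lambda$, so the $k$th boundary matrix of $Z_h$ has rank at least $2hr_k-O(1)$. Counting two-simplices gives
$$b_2(Z_h)\le2h\,b_2(Z)+O(1).$$
Since $G$ is torsion-free, a nonzero element of $\Z[G]$ vanishes only on a null subset of $\widehat G$. Apply this to the minors of the boundary matrices of $Z_h$ over $\Z[G]$. For almost every $\chi$, the twisted boundary matrices have at least the ranks of the untwisted ones, and so $\dim H_2(Z_h;\C_\chi)\le b_2(Z_h)$. Thus, the twisted and untwisted signatures of $Z_h$ differ by at most $4h\,b_2(Z)+O(1)$.

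By the Atiyah--Patodi--Singer theorem~\cite{aps}, that difference is, up to an overall sign, the sum of the $\rho$--invariants of the boundary components. The $\rho$--invariant of the fixed closed manifold $Y$ is locally bounded as a function of a unitary character, and hence is bounded, by compactness. For zero-surgery on $J$, with a character that has value $\xi$ on the meridian, it is $\sigma_J(\xi)$, up to a universal sign. (See~\cite{aps,levine} for these properties.) The characters are trivial on the copies of zero-surgery on $J_0$, since $M_0\subset M$. The remaining components give the sum in the statement, apart from $O(1)$ terms that account for the choice of lifts.
\end{proof}

\subsection{Matching the two ends of a rectangle}\label{sec:match}
For $x,x'\in A/M$, write $x\sim x'$ if $x'=\pm t^kx$ for some integer $k$.

\begin{lemma}\label{lem:match}
For every $i$, $x_i\sim x_i'$ in $A/M$.
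\end{lemma}

\begin{proof}
Consider the list of $S=2\ell(\ell+1)$ elements $px_i$ and $px_i'$, where $1\le i\le\ell$ and $p\in\mathcal P_i$. Give the entries $px_i'$ the sign $+$ and the entries $px_i$ the sign $-$. Set
$$\Phi_h(\chi)=\sum_{j=0}^{2h-1}\ \sum_{x}\pm\cos2\pi\chi(t^jx),$$
where $x$ runs over the list. In what follows, $O_F(1)$ is a quantity bounded independently of $h$ and $\chi$. By~\eqref{eq:sig} and Lemma~\ref{lem:sum}, $|\Phi_h|\le h\cdot O(\ell^2/\kappa)+O_F(1)$ almost everywhere. Since $\kappa=C_0\ell^4$, for $C_0$ large this gives
\begin{equation}\label{eq:small}
|\Phi_h|\le\frac{h}{16S}+O_F(1)\qquad\text{almost everywhere.}
\end{equation}

We first show that the signs of the entries in each equivalence class sum to zero. If their sum on the class $\{0\}$ is $\nu$, then $\int\Phi_h=2h\nu$. Letting $h\to\infty$ in~\eqref{eq:small} shows that $\nu=0$. These entries therefore cancel from $\Phi_h$.

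Now let $y$ be a nonzero entry, and let $\nu$ be the sum of the signs in its class. Put $a=1/(2S)$, and form the Riesz product (see~\cite{rudin})
$$\Pi_h(\chi)=\prod_{k=0}^{h-1}\big(1+a\cos2\pi\chi(t^{2k}y)\big).$$
On $A/M$, the element $t^2$ acts as $\varphi^4>3$. Hence the sums $\sum_k d_kt^{2k}y$ with $d_k\in\{-1,0,1\}$ are all distinct. It follows that $\Pi_h$ is a probability density. It also follows that $\int\cos2\pi\chi(x)\,\Pi_h$ equals $(a/2)^r$ if $x$ is such a sum with $r$ nonzero terms, and equals $0$ if $x$ is not such a sum.

Let $x$ be a nonzero entry. If $x\sim y$, then $t^jx$ is a sum with exactly one term for $h-O_F(1)$ of the values $0\le j<2h$. If $x\not\sim y$, it is such a sum for no $j$. For each other value of $j$, the integral for $t^jx$ lies between $0$ and $a^2/4$. Thus, if $\nu\ne0$,
$$\Big|\int\Phi_h\Pi_h\Big|\ge\frac{ha}{2}-2hS\,\frac{a^2}{4}-O_F(1)=\frac{h}{8S}-O_F(1).$$
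For large $h$ this contradicts~\eqref{eq:small}. So $\nu=0$.

Finally, suppose that $x_i\not\sim x_i'$. One of the two is nonzero, and by symmetry we may assume that it is $x_i$. For each of the $\ell+1$ primes $p\in\mathcal P_i$, there must be an index $k$ and a prime $q\in\mathcal P_k$ with $px_i\sim qx_k'$. Two distinct primes $p,p'$ have the same index $k$. Call their partners $q$ and $q'$. Then $pq'x_i\sim p'qx_i$. No nonzero power of $t$ is rational, so $pq'=p'q$, and hence $q=p$. Since the sets $\mathcal P_k$ are disjoint, $k=i$. Thus, $x_i\sim x_i'$, a contradiction.
\end{proof}

\subsection{Recovering the Fibonacci equations}\label{sec:fib}
Apply Lemma~\ref{lem:match} to the arches. By~\eqref{eq:rung}, there are integers $\alpha_j$ and $\beta_j$ such that
\begin{equation}\label{eq:exp}
z_{b_j}=\pm t^{-\alpha_j}z_{a_j},\qquad z_{c_j}=\pm t^{-\beta_j}z_{b_j}\qquad\text{in }A/M.
\end{equation}
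These $4n$ relations are independent modulo $M_0$. Together with $M_0$, they span a subspace $M_1\subset M$ of dimension $N+4n$. Lemma~\ref{lem:kernel} now shows that $g=4n$ and $M=M_1$. In particular, $g_4(K)=4n$, and the $z_{a_j}$ form a basis of $A/M$.

Next apply Lemma~\ref{lem:match} to the walls:
$$z_{b_j}-z_{a_{j+1}}\sim z_{c_j}-z_{b_{j+1}},\qquad z_{a_j}-z_{b_{j+1}}\sim z_{c_j}-t^{\epsilon_j}z_{c_{j+1}}.$$
Substitute~\eqref{eq:exp} and compare the coefficients of $z_{a_j}$ and $z_{a_{j+1}}$. The first equivalence gives $\alpha_{j+1}=\beta_j$, and the second gives $\beta_{j+1}=\alpha_j+\beta_j+\epsilon_j$. These are the equations~\eqref{eq:fib}.

Let $\omega_j=\alpha_j+\beta_j\varphi$. Then $\omega_{j+1}=\varphi(\omega_j+\epsilon_j)$, so $\omega_n$ and $\omega_{n+1}$ are not both zero. On one of the ranges $1\le j\le n$ and $n<j\le2n$, the $\omega_j$ therefore form a nonzero geometric progression with ratio $\varphi$. Their Galois conjugates form one with ratio $-1/\varphi$. A middle term has norm a nonzero integer, so either it or its conjugate has absolute value at least $1$. Moving to the appropriate end of the range, we find that
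\begin{equation}\label{eq:large}
\max_j\,(|\alpha_j|+|\beta_j|)\ge\varphi^{n/2-2}.
\end{equation}

\subsection{Bounding the exponents by the length of a movie}\label{sec:movie}
Suppose that $F$ has a movie of length $m$. The associated broken surface diagram has at most $r=O(m)$ sheets. It gives a Wirtinger presentation of $\pi_1(X_F)$ with one generator for each sheet~\cite{cs}. Increasing $r$ by a constant factor, we may assume that the last diagram, which is a diagram of $K$, has at most $r$ arcs.

Let $\mu_0,\ldots,\mu_k$ be the Wirtinger generators of that diagram. Let $A_\Z\subset A$ be the integral Alexander module, a finitely generated free abelian group, and let $w_i\in A_\Z$ be the class of $\mu_i\mu_0^{-1}$. Call an element of $A_\Z$ {\it short} if it is a sum of at most $2r^2$ terms $\pm t^jw_i$ with $0\le j\le r$. The diagram need not resemble the one in Section~\ref{sec:knot}, so we must first locate the infection curves in it.

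\begin{lemma}\label{lem:short}
If $x\in A$ is one of the classes $x_i$, $x_i'$, then for some integer $j$ the line $\Q\,t^jx$ contains a nonzero short element.
\end{lemma}

\begin{proof}
Let $\mathcal R=\Z[A_\Z]$, a Laurent polynomial ring on which $t$ acts by automorphisms. Consider the cover of the exterior of $K$ with group $A_\Z\rtimes\Z$, and let $\mathcal H$ be its first homology relative to the preimage of $\mu_0$. By Fox calculus, $\mathcal H$ is generated as an $\mathcal R$--module by elements $t^jf_i$, where $j\in\Z$ and $1\le i\le k$. For each $j$, a choice of $k$ Wirtinger relations gives $k$ defining relations. These involve only the levels $j$ and $j+1$, and the exponents of the monomials in their coefficients are among $0$ and the $t^jw_i$. The relations are independent over $\mathcal R$, because under augmentation they become the translates of the rows of a square Alexander matrix with nonzero determinant.

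The levels $0,\ldots,r$ contain $k(r+1)$ generators and $kr$ independent relations. Since $k<r+1$, for each $i$ there is a nontrivial relation $\sum_{j=0}^r g_{ij}\,t^jf_i=0$ in $\mathcal H$. By Cramer's rule, the $g_{ij}\in\mathcal R$ can be taken to be minors of the relation matrix, up to sign. Thus, any two exponents that occur in a single $g_{ij}$ differ by a short element. Let $\mathcal S$ be the multiplicative set generated by all translates of the nonzero $g_{ij}$. The translates of these relations show that $\mathcal S^{-1}\mathcal H$ is finitely generated over the Noetherian ring $\mathcal S^{-1}\mathcal R$.

Let $J$ be the companion belonging to $x$, with integral Alexander module $A_J$. Each component of the preimage of the exterior of $J$ is its infinite cyclic cover. The boundary of such a component is a cylinder whose core is null-homologous in that component. By the Mayer--Vietoris sequence, $\mathcal H$ therefore contains $\bigoplus_{j\in\Z}\mathcal H_j$, where $\mathcal H_j=A_J\otimes\mathcal R$, the variable of $A_J$ acting as the monomial $t^jx$.

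A Noetherian module contains no infinite direct sum of nonzero submodules, so $\mathcal S^{-1}\mathcal H_j=0$ for some $j$. Some element of $\mathcal S$ then vanishes on the support of $\mathcal H_j$ in the torus $\operatorname{Hom}(A_\Z,\C^*)$. This support consists of the characters that send $t^jx$ to a root of the Alexander polynomial of $J$. It is a nonempty union of cosets of the subtorus annihilating $A_\Z\cap\Q\,t^jx$. A coset is irreducible, so a translate of one of the nonzero $g_{i'j'}$ vanishes on one of them. By the linear independence of characters, two exponents of this translate differ by an element of $\Q\,t^jx$. Translating back proves the lemma.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $H$ be $A$ or $A/M$. Suppose that $u=\sum_i\lambda_iu_i$ in $H$, where there are at most two terms, the elements $u$ and $u_i$ are short, and the $u_i$ are independent over $\F$ in $H$. If $\lambda_1$ is a nonzero rational multiple of $\varphi^e$, then $|e|=O(r^2)$.
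\end{lemma}

\begin{proof}
Let $H'$ be $A$ or $H_1(\widetilde X_F;\Q)$, respectively, so that $H\subset H'$. This is a torsion module with at most $r$ generators, among which are the $w_i$. Its relations are $w_0=0$ and relations of the form $w=tw'+(1-t)w''$. Thus, $\dim_\Q H'\le r$, and homomorphisms $H'\to\Lambda/(\delta^r)$ separate the points of $H$.

Use the rational basis $\{\delta^i,t\delta^i\}_{0\le i<r}$ of $\Lambda/(\delta^r)$. Multiplication by $t$ has an integer matrix, with at most three nonzero entries in each row and column, each of absolute value at most $3$. The homomorphisms are therefore the solutions of a homogeneous integer system with at most $2r^2$ unknowns, whose rows have bounded norm. By Cramer's rule and Hadamard's inequality, the solution space has a basis of integer vectors with entries of size $\exp(O(r^2))$.

These homomorphisms take $H$ into $\delta^{r-1}\Lambda/(\delta^r)\cong\F$. Together they embed $H$ in a power of $\F$, in such a way that the coordinates of a short element lie in $\Z[\varphi]$ and have coefficients of size $\exp(O(r^2))$. By Cramer's rule again, $\lambda_1$ is a quotient of two nonzero elements of $\Z[\varphi]$ of that size. Their norms are nonzero integers, so they and their conjugates have absolute values between $\exp(-O(r^2))$ and $\exp(O(r^2))$. The ratio of $\lambda_1$ to its conjugate has absolute value $\varphi^{2e}$, and the lemma follows.
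\end{proof}

We can now complete the proof. Every corner $p$ carries a rung of an arch, whose class is $(1-t)z_p=-\varphi z_p$. By Lemma~\ref{lem:short}, there is a short element $u_p$ that is a nonzero rational multiple of $\varphi^{e(p)}z_p$, for some integer $e(p)$.

Suppose that a rung of a wall joins $p$ to $q$ and has weight $d$. There is a short element that is a nonzero rational multiple of $t^j(z_p-t^dz_q)$, for some $j$. Its coefficients with respect to $u_p$ and $u_q$ are rational multiples of $\varphi^{2j-e(p)}$ and $\varphi^{2j+2d-e(q)}$. Lemma~\ref{lem:ratio}, applied in $A$ to each coefficient, gives $|e(p)-e(q)|=O(r^2)$. The table shows that the rungs of the walls connect all $6n$ corners. Hence $|e(p)-e(q)|=O(nr^2)$ for every pair of corners.

In $A/M$, the element $u_{a_j}$ is nonzero. By~\eqref{eq:exp}, $u_{b_j}$ is a nonzero rational multiple of
$$\varphi^{e(b_j)-e(a_j)-2\alpha_j}\,u_{a_j}.$$
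Lemma~\ref{lem:ratio}, now applied in $A/M$, gives $|\alpha_j|=O(nr^2)$. In the same way, $|\beta_j|=O(nr^2)$. Comparing with~\eqref{eq:large}, we obtain $\varphi^{n/2}=O(nm^2)$, with an absolute implied constant. Since $\varphi^{1/4}>2^{1/6}$, it follows that $m\ge2^{n/6}$ for all large $n$. \qed

\section{Surfaces of nearly minimal genus}\label{sec:near}

The lower bound persists when the genus is allowed to exceed the minimum by a prescribed amount.

\begin{theorem}\label{thm:near}
For all large $n$ and all $s\ge1$, there is a knot $K$ with $c(K)=O((ns)^{20})$ and $g_4(K)=4ns$ such that every surface $F\subset B^4$ of genus less than $g_4(K)+s$ bounded by $K$ satisfies $m(F)\ge2^{n/6}$.
\end{theorem}

\begin{proof}
Replace $(B,X)$ by the boundary connected sum of $s$ copies of it, formed away from $X$ and the corners. There are now $N=6ns$ corners and $\ell=s(8n-2)$ rectangles. Construct the companions and the knot using these values. Section~\ref{sec:upper} produces a surface of genus $4ns$.

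Let $F$ have genus $g<4ns+s$. The proofs of Lemmas~\ref{lem:kernel}, \ref{lem:sum}, and~\ref{lem:match} require of the genus only that $g=O(\ell)$, so these lemmas apply once $C_0$ and $C_1$ are large enough. As in Section~\ref{sec:fib}, the arches determine a subspace $M_1\subset M$ of dimension $N+4ns$. Thus, $g\ge4ns$, and
$$\dim_\F M/M_1\le g-4ns<s.$$
The space $A/M_1$ is the direct sum of $s$ subspaces, each spanned by the $z_p$ from one copy of $X$. A subspace of dimension less than $s$ meets at least one of these summands trivially. For the corresponding copy of $X$, the $z_{a_j}$ are independent in $A/M$. The remainder of Section~\ref{sec:fib} and all of Section~\ref{sec:movie} apply to that copy, with constants independent of $s$.
\end{proof}

\begin{corollary}
For every polynomial $P$, there are infinitely many knots $K$ such that every surface of complexity at most $P(c(K))$ bounded by $K$ has genus at least $g_4(K)+c(K)^{1/21}$.
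\end{corollary}

\begin{proof}
In Theorem~\ref{thm:near}, take $n=\lceil(\log s)^2\rceil$. For large $s$, we have $c(K)\le s^{21}$ and $2^{n/6}>P(c(K))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aps} M.~Atiyah, V.~Patodi, and I.~Singer, {\em Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. {\bf 78} (1975), 405--432.

\bibitem{cs} J.~S.~Carter and M.~Saito, {\em Knotted surfaces and their diagrams}, Math. Surveys Monogr. {\bf 55}, Amer. Math. Soc., 1998.

\bibitem{cg} A.~Casson and C.~Gordon, {\em On slice knots in dimension three}, Proc. Sympos. Pure Math. {\bf 32}, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem{cha1} J.~C.~Cha, {\em Topological minimal genus and $L^2$--signatures}, Algebr. Geom. Topol. {\bf 8} (2008), 885--909.

\bibitem{cha2} J.~C.~Cha, {\em A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$--invariants}, Comm. Pure Appl. Math. {\bf 69} (2016), 1154--1209.

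\bibitem{chl} T.~Cochran, S.~Harvey, and C.~Leidy, {\em Knot concordance and higher-order Blanchfield duality}, Geom. Topol. {\bf 13} (2009), 1419--1482.

\bibitem{cot} T.~Cochran, K.~Orr, and P.~Teichner, {\em Structure in the classical knot concordance group}, Comment. Math. Helv. {\bf 79} (2004), 105--123.

\bibitem{dhjm} Y.~Dai, O.~Hayman, A.~Juh\'asz, and L.~Morellato, {\em Computations of the slice genus and the unknotting number of links via machine learning}, arXiv:2610.10206.

\bibitem{fh} W.~Floyd and A.~Hatcher, {\em Incompressible surfaces in punctured-torus bundles}, Topology Appl. {\bf 13} (1982), 263--282.

\bibitem{franklin} B.~Franklin, {\em The effect of infecting curves on knot concordance}, Int. Math. Res. Not. (2013), 184--217.

\bibitem{gilmer} P.~Gilmer, {\em On the slice genus of knots}, Invent. Math. {\bf 66} (1982), 191--197.

\bibitem{gordon} C.~Gordon, {\em Ribbon concordance of knots in the $3$--sphere}, Math. Ann. {\bf 257} (1981), 157--170.

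\bibitem{ghmr} S.~Gukov, J.~Halverson, C.~Manolescu, and F.~Ruehle, {\em Searching for ribbons with machine learning}, arXiv:2304.09304.

\bibitem{hl} J.~Hass and J.~Lagarias, {\em The number of Reidemeister moves needed for unknotting}, J. Amer. Math. Soc. {\bf 14} (2001), 399--428.

\bibitem{hn} J.~Hass and T.~Nowik, {\em Unknot diagrams requiring a quadratic number of Reidemeister moves to untangle}, Discrete Comput. Geom. {\bf 44} (2010), 91--95.

\bibitem{hst} J.~Hass, J.~Snoeyink, and W.~Thurston, {\em The size of spanning disks for polygonal curves}, Discrete Comput. Geom. {\bf 29} (2003), 1--17.

\bibitem{lack1} M.~Lackenby, {\em A polynomial upper bound on Reidemeister moves}, Ann. of Math. {\bf 182} (2015), 491--564.

\bibitem{lack2} M.~Lackenby, {\em A polynomial upper bound on Reidemeister moves for each link type}, arXiv:2602.09923.

\bibitem{levine} J.~Levine, {\em Link invariants via the eta invariant}, Comment. Math. Helv. {\bf 69} (1994), 82--119.

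\bibitem{lith} R.~Litherland, {\em Signatures of iterated torus knots}, Lecture Notes in Math. {\bf 722}, Springer, 1979, 71--84.

\bibitem{liv} C.~Livingston, {\em Splitting numbers of links and the four-genus}, arXiv:1609.04353.

\bibitem{mrst} A.~de Mesmay, Y.~Rieck, E.~Sedgwick, and M.~Tancer, {\em The unbearable hardness of unknotting}, Adv. Math. {\bf 381} (2021), 107648.

\bibitem{rudin} W.~Rudin, {\em Fourier analysis on groups}, Interscience, 1962.

\end{thebibliography}

\end{document}
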